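\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\VV}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\at}{{\rm at}}
\newcommand{\Hf}{H_{\rm f}}
\newcommand{\Pb}{\overline P}
\newcommand{\vac}{1_\emptyset}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}{Hypothesis}
\renewcommand{\thehyp}{\Roman{hyp}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

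\title{Analytic perturbation theory for models of quantum field theory:\\
the optimal infrared condition and arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quantum mechanical matter coupled linearly to massless bosons, with coupling function $G$ and dispersion relation $\omega$. Hasler and Lange proved that an eigenvalue whose degeneracy is protected by symmetry persists at small coupling and is analytic in external parameters, provided $G/\omega^{1+\mu}$ is square integrable for some $\mu>0$. We prove this for $\mu=0$, for ground states and resonances, and show that the condition cannot be weakened in general, not even for the ground state energy. Under a parity selection rule, more singular couplings are allowed, including the unregularized one. For ground states of localized systems we also remove the assumptions of small coupling and of symmetry: the ground state projection is real analytic exactly where its rank is locally constant. The proof replaces renormalization by a single fixed point equation for the logarithmic derivative of the wave function.
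\end{abstract}

\section{Introduction}

An atom in the quantized radiation field has no isolated energy levels, because photons of arbitrarily small energy attach continuous spectrum to each of them. The analytic perturbation theory of Rellich and Kato \cite{Kat} therefore does not apply. We ask which of its conclusions survive when the interaction is linear in the field. The answer depends on the behaviour of the coupling function $G(k)$ at small boson energy $\omega(k)$, which we measure by the conditions
\begin{equation}\label{IR}
\int \big(1+\omega(k)^{-1-\alpha}\big)\|G(k)\|^2\,dk<\infty .
\end{equation}
The case $\alpha=0$ is the usual condition for defining the Hamiltonian. If $\alpha=1$, a confined system has a ground state at every coupling strength \cite{Ger}.

Analyticity has been known under stronger assumptions. Griesemer and Hasler \cite{GH} proved it for simple ground states, small coupling and $\alpha>1$, using operator theoretic renormalization \cite{BFS,BCFS}. At $\alpha=1$, Br\"aunlich, Hasler and Lange \cite{BHL} obtained asymptotic expansions. For the spin-boson model at small coupling, Hasler and Herbst \cite{HH} proved analyticity when $\|G(k)\|\lesssim|k|^{-1/2}$, and remarked that their method extends to every $\alpha>0$. Abdesselam \cite{Abd} gave a convergent cluster expansion for the energy of that model. Beyond small coupling there is a second order perturbation theory \cite{FMS}, and analyticity is known for explicitly diagonalizable quadratic Hamiltonians \cite{IIMS}. The latter paper describes analyticity at larger coupling as an open problem in general.

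Degenerate eigenvalues were treated by Hasler and Lange. In \cite{HL18} the degeneracy is lifted at second order. In \cite{HL}, the work closest to ours, a symmetry group acts irreducibly on the eigenspace. Its main theorem states that, for $\alpha>1$ and small coupling, the eigenvalue and its eigenvectors persist and depend analytically on the parameters. That theorem covers resonances, and it is applied to atoms in \cite{HL25}.

We improve the theorem of \cite{HL} in three respects. First, Theorem~\ref{main1} proves it at the endpoint $\alpha=1$, and Theorem~\ref{main3} shows that this is optimal. With a parity selection rule, $\alpha=1/2$ suffices, and $\alpha=0$ suffices if the eigenvalue is also simple. Second, for ground states of localized systems the coupling may be arbitrarily large. Third, for these ground states no symmetry is needed, since locally constant multiplicity is necessary and sufficient for analyticity of the ground state projection. The last two statements form Theorem~\ref{main2}.

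The proof treats the eigenvectors together as one matrix valued function on boson configurations and solves for its logarithmic derivative. This is a noncommutative version of the exponential ansatz of coupled cluster theory \cite{CK} and of Kirkwood and Thomas \cite{KT}, which Datta and Kennedy \cite{DK} turned into a contraction argument for spin systems. In a weighted $L^1$ norm, annihilation operators are bounded by the field energy without any additive constant. The only remaining small denominator then multiplies a commutator, and \eqref{IR} with $\alpha=1$ controls it. We keep the eigenvalue degenerate by adding a traceless matrix to the Hamiltonian, in the spirit of Moser's modifying terms \cite{Mos}, and show afterwards that this matrix vanishes. The use of Schur's lemma for this purpose is the idea of \cite{HL}. To reach large coupling we regard the bosons above a small energy as part of the atom, as in Pizzo's method \cite{Piz}. A single step suffices, because the constants in our perturbative theorem depend on the atom only through a resolvent bound. That bound comes from a variant of G\'erard's compactness argument \cite{Ger}.

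Section~\ref{s:model} contains the model and the results, and Section~\ref{s:sym} the symmetry argument. Sections~\ref{s:ban}--\ref{s:vec} prove the perturbative theorem. Section~\ref{s:cut} studies Hamiltonians with an infrared cutoff. The main theorems are proved in Sections~\ref{s:ana} and~\ref{s:opt}. Standard facts on field operators are collected in Appendix~\ref{app}.

\section{Model and Statement of Results}\label{s:model}

Let $(\KK,dk)$ be a $\sigma$-finite measure space with $L^2(\KK)$ separable, and let $\omega:\KK\to(0,\infty)$ be measurable. The setting of \cite{HL} is the \emph{photon case} $\KK=\R^3\times\{1,2\}$, $\omega(k)=|k|$. Let $\mathcal F$ be the bosonic Fock space over $L^2(\KK)$, with vacuum $\Omega$, vacuum projection $P_\Omega$ and field energy $\Hf=d\Gamma(\omega)$. Let $\HH_\at$ be a separable Hilbert space and $\HH=\HH_\at\otimes\mathcal F$. Trivial tensor factors are omitted. For $s$ in an open set $X\subset\C^\ell$ and $g\in\C$ put
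\[
H_g(s)=H_\at(s)+\Hf+gW(s),\qquad
W(s)=\int\big(G^-_s(k)\,a(k)+G^+_s(k)\,a^*(k)\big)dk .
\]
Domains are specified in Appendix~\ref{app}. Let $L^2_\alpha$ be the Banach space of strongly measurable functions $G:\KK\to\mathcal L(\HH_\at)$ satisfying \eqref{IR}. We fix $s_0\in X$ and write $\Pb=1-P$ for a projection $P$.

\begin{hyp}\label{H1}
The maps $s\mapsto G_s^\pm\in L^2_\alpha$ are analytic, and $H_\at(s)$ is a densely defined analytic family in the sense of Kato.
\end{hyp}

\begin{hyp}\label{H2}
The number $E_\at$ is an isolated eigenvalue of $H_\at(s_0)$ whose algebraic and geometric multiplicities both equal $d<\infty$. If $P_\at(s)$ is the Riesz projection of $H_\at(s)$ for a small circle around $E_\at$, then
$(q+1)(H_\at(s)-E_\at+q)^{-1}\Pb_\at(s)$
exists and is bounded uniformly for $q\ge0$ and $s$ near $s_0$.
\end{hyp}

Following \cite{HL}, a \emph{symmetry} of an operator $H$ is a unitary $S$ with $SHS^*=H$ or an antiunitary $S$ with $SHS^*=H^*$. A set of symmetries \emph{acts irreducibly} on a subspace $\VV$ if it leaves $\VV$ invariant, but no other nonzero subspace of $\VV$.

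\begin{hyp}\label{H3}
If $d>1$, a set of common symmetries of the operators $H_g(s)$, $g\ge0$, $s\in X$, acts irreducibly on $\ran P_\at(s_0)\otimes\Omega$.
\end{hyp}

The next hypothesis is used for ground states. The one after it is a selection rule.

\begin{hyp}\label{H4}
The point $s_0$ is real. For real $s$, the operator $H_\at(s)$ is self-adjoint and $G_s^-=(G_s^+)^*$.
\end{hyp}

\begin{hyp}\label{H5}
There is a bounded operator $\Pi$ on $\HH_\at$ with $\Pi^2=1$ which commutes with all $H_\at(s)$, anticommutes with all $G^\pm_s(k)$, and equals $1$ on $\ran P_\at(s_0)$.
\end{hyp}

\begin{theorem}\label{main1}
Suppose Hypotheses \ref{H1}, \ref{H2} and \ref{H3} hold, together with one of the following:
\begin{itemize}
\item[(a)] $\alpha=1$;
\item[(b)] $\alpha=1/2$ and Hypothesis \ref{H5};
\item[(c)] $\alpha=0$, $d=1$ and Hypothesis \ref{H5}.
\end{itemize}
Then there are a neighborhood $X_b$ of $s_0$ and $g_b>0$ such that, for $s\in X_b$ and complex $|g|<g_b$, there exist a number $E_g(s)$, a projection $P_g(s)$ of rank $d$ and a basis $\psi_{g,1}(s),\dots,\psi_{g,d}(s)$ of its range with
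\[
P_g(s)H_g(s)\subset H_g(s)P_g(s)=E_g(s)P_g(s)
\]
and the following properties.
\begin{itemize}
\item[(i)] $E_g(s)$, $P_g(s)$ and $\psi_{g,j}(s)$ are bounded analytic functions of $(s,g)$.
\item[(ii)] $P_0(s)=P_\at(s)\otimes P_\Omega$ and $E_0(s_0)=E_\at$.
\item[(iii)] In case (a), $\ker(H_g(s)-E_g(s))=\ran P_g(s)$.
\item[(iv)] Under Hypothesis \ref{H4}, $E_g(s)=\inf\sigma(H_g(s))$ for real $s$ and $g$.
\end{itemize}
If $\alpha=0$ and $d=1$, an analytic function $E_g(s)$ satisfying (iv) exists even without Hypothesis~\ref{H5}.
\end{theorem}

\begin{remark}
The hypotheses of the main theorem of \cite{HL} imply Hypotheses \ref{H1}--\ref{H3} with $\alpha=1+2\mu>1$. Its conclusions follow from (i), (ii) and (iv), using the Schwarz lemma and the reflection principle. Our symmetries need not be tensor products or commute with dilations. For photons with $\|G(k)\|\sim|k|^{-\beta}$ near $k=0$, the result of \cite{HL} requires $\beta<1/2$. Case (b) allows $\beta<3/4$, which includes the unregularized value $1/2$, and case (c) allows $\beta<1$. We do not know whether $\alpha=1/2$ is optimal in case (b) when $d>1$.
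\end{remark}

We turn to ground states at arbitrary coupling. We write $H(s)=H_1(s)$, since the coupling constant can be included in $s$. For real $s$ let $\Sigma(s)=\inf\sigma(H(s))$, let $Q(s)$ be the orthogonal projection onto $\ker(H(s)-\Sigma(s))$, and let $m(s)$ be its rank.

\begin{hyp}\label{H6}
(i) There are $C_0,q_0>0$ with $\|(H_\at(s)+q)^{-1}\|\le C_0/q$ for $q\ge q_0$ and $s$ near $s_0$.

(ii) For every $\eps>0$ there are $b>0$ and an orthogonal projection $\pi$ of finite rank on $\HH_\at$ such that $\|(1-\pi)1_{H(s_0)\le\Sigma(s_0)+b}\|\le\eps$.
\end{hyp}

Part (i) holds for families of type (A) with $H_\at(s_0)$ self-adjoint and bounded below. Part (ii) says that the matter is localized in states of low energy. It holds whenever $H_\at(s_0)$ has compact resolvent, because $H_\at(s_0)$ is $H(s_0)$-bounded.

\begin{theorem}\label{main2}
Suppose Hypothesis \ref{H1} with $\alpha=1$ and Hypotheses \ref{H4} and \ref{H6} hold, and let $d=m(s_0)$. Then $1\le d<\infty$. On a neighborhood $X_b\subset X$ of $s_0$ there are analytic functions $E$, $\psi_1,\dots,\psi_d$ and $\mathsf M$, with values in $\C$, $\HH$ and $\C^{d\times d}$ respectively, such that for real $s\in X_b$ the following holds.
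\begin{itemize}
\item[(i)] $m(s)\le d$, with equality if and only if $\mathsf M(s)=0$.
\item[(ii)] If $m(s)=d$, then $E(s)=\Sigma(s)$ and the $\psi_j(s)$ form a basis of $\ran Q(s)$.
\item[(iii)] If $d=1$, or if a set of common symmetries of the operators $H(s)$, $s$ real, acts irreducibly on $\ran Q(s_0)$, then $m(s)=d$.
\end{itemize}
In particular, $Q$ is real analytic at $s_0$ if and only if $m$ is constant near $s_0$, and in that case $\Sigma$ is real analytic at $s_0$ as well.
\end{theorem}

\begin{corollary}
Let $H_\at$ be self-adjoint and bounded below, with compact resolvent, and let $G^+=(G^-)^*\in L^2_1$. Then the ground state energy and the ground state projection of $H_g$ are real analytic in $g\in\R$ outside a closed countable set. This set is empty for the spin-boson Hamiltonian $\sigma_3+\Hf+g\sigma_1(a(f)+a^*(f))$ with $\omega(k)=|k|$ and $f,f/\omega\in L^2(\R^3)$, where the $\sigma_j$ are the Pauli matrices.
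\end{corollary}

\begin{proof}
The set $\Xi$ on which $m$ is not locally constant is closed. At $g_0\in\Xi$ the zero of $\mathsf M$ is isolated, so $m(g)<m(g_0)$ for nearby $g\ne g_0$. Hence each set $\Xi\cap\{m=d\}$ is discrete, and $\Xi$ is countable. The ground state of the spin-boson model is simple for every real $g$, by the uniqueness theorem of \cite{HH}.
\end{proof}

The last theorem shows that $\alpha=1$ is optimal in Theorems \ref{main1}(a) and \ref{main2}. Part (a) is classical, see \cite{Der}. Part (b) shows that for $d>1$ the condition is optimal for the energy alone, in contrast to the last assertion of Theorem~\ref{main1}.

\begin{theorem}\label{main3}
Consider the photon case with $H_\at=0$ and $G^-=(G^+)^*$.
\begin{itemize}
\item[(a)] If $\HH_\at=\C$ and $G^+\in L^2_0\setminus L^2_1$, then $H_g$ has no ground state for real $g\neq0$.
\item[(b)] Let $\theta:(0,\infty)\to[0,1]$ be measurable with $\theta(r)\to0$ as $r\to0$. There is a real function $f$ on $\R^3$ with
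\begin{equation}\label{Y}
\int\big(1+|k|^{-1}+\theta(|k|)\,|k|^{-2}\big)f(k)^2\,d^3k<\infty
\end{equation}
such that the model with $\HH_\at=\C^2$ and $G^\pm(k,\lambda)=f(k)\sigma_\lambda$ satisfies Hypotheses \ref{H2}--\ref{H4}, but $g\mapsto\inf\sigma(H_g)$ is not real analytic at $0$.
\end{itemize}
\end{theorem}

\section{Symmetry Considerations}\label{s:sym}

Let $P$ be a projection of rank $d\geq1$ on $\HH_\at$ with $\|P\|\le\kappa$. A \emph{counterterm} for $P$ is an operator $M=PMP$ with $\tr M=0$. Define $\iota:\HH_\at\to\HH$ by $\iota v=v\otimes\Omega$. In this section we give two criteria for a counterterm to vanish.

\begin{lemma}\label{unique}
There is $\delta_0=\delta_0(\kappa)\in(0,1)$ with the following property. Let $\psi,\phi\in\mathcal L(\HH_\at,\HH)$ satisfy $\|\psi-\iota P\|\le\delta_0$ and $\|\phi-\iota P^*\|\le\delta_0$. If $\phi^*(c+M)\psi=0$ for a number $c$ and a counterterm $M$, then $c=0$ and $M=0$.
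\end{lemma}

\begin{proof}
Let $T=cP+M=(\iota P^*)^*(c+M)\iota P$. Then $|c|=|\tr T|/d\le\|T\|$, so $\|c+M\|=\|T+c\Pb\|\le(2+\kappa)\|T\|$. The assumption gives $\|T\|\le\delta_0(2\kappa+\delta_0)\|c+M\|$. For small $\delta_0$ this forces $T=0$.
\end{proof}

\begin{lemma}\label{schur}
Let $\mathcal S$ be a set of common symmetries of operators $H_j$ in $\HH$. Suppose that
\[
(H_j-E_j-M_j)\psi_j=0,\qquad (H_j-E_j-M_j)^*\phi_j=0,
\]
where $E_j\in\C$, $M_j$ is a counterterm for $P_j$, and $P_j\to P$, $\psi_j\to\psi$, $\phi_j\to\phi$ in operator norm. Assume that $\mathcal S$ acts irreducibly on $\VV=\ran\psi$, and that either
\begin{itemize}
\item[(a)] $\psi=\iota P$ and $\phi=\iota P^*$, or
\item[(b)] $P=P^*$, $\phi=\psi=\psi P$ and $\|\psi-\iota P\|\le\delta_0$.
\end{itemize}
Then $M_j=0$ for all large $j$.
\end{lemma}

\begin{proof}
Otherwise we may pass to a subsequence and set $N_j=M_j/\|M_j\|$. Since $\|N_j-PN_jP\|\to0$, a further subsequence converges to a counterterm $N$ for $P$ of norm one. Let $Q$ be the orthogonal projection onto $\VV$, which commutes with $\mathcal S$, and let $T=QN|_\VV$.

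If $S\in\mathcal S$ is unitary, then
\[
\phi_j^*SM_j\psi_j=\phi_j^*(H_j-E_j)S\psi_j=\phi_j^*M_jS\psi_j ,
\]
so $\phi^*(SN-NS)\psi=0$. This gives $ST=TS$. In case (b) that is immediate, and in case (a) it holds because $N\VV\subset\VV$ and $\phi^*$ is injective on $\VV$. If $S$ is antiunitary, then
\[
\inn{\psi_ju,SM_j\psi_jv}=\inn{\psi_ju,(H_j-E_j)^*S\psi_jv}=\inn{M_j\psi_ju,S\psi_jv},
\]
which gives $ST=T^*S$. Thus the self-adjoint operators $T+T^*$ and $i(T-T^*)$ commute with $\mathcal S$. Their eigenspaces are invariant, so $T$ is a scalar $c$. In both cases $\phi^*(N-c)\psi=0$, and Lemma~\ref{unique} yields $N=0$, a contradiction.
\end{proof}

\section{Banach Spaces of Wave Functions}\label{s:ban}

A \emph{configuration} is a finite tuple $K=(k_1,\dots,k_n)$ in $\KK$, possibly empty. All functions of $K$ are symmetric. Unions denote concatenation, and $J\subset K$ runs over the $2^n$ subtuples. We write
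\[
|K|=n,\quad \omega(K)=\sum_{k\in K}\omega(k),\quad \nu^K=\prod_{k\in K}\nu(k),\quad
\int dK=\sum_{n\geq0}\frac1{n!}\int dk_1\cdots dk_n .
\]
Multiplying $n$-particle wave functions by $\sqrt{n!}$ identifies $\HH$ with $L^2(dK;\HH_\at)$. Then $a(k)$, $\Hf$ and $W=W^-+W^+$ act as
\begin{equation}\label{pointwise}
\begin{aligned}
(\partial_kf)(K)&=f(K\cup k),& (Df)(K)&=\omega(K)f(K),\\
W^-f&=\int G^-(k)\,\partial_kf\,dk,\qquad& (W^+f)(K)&=\sum_{k\in K}G^+(k)f(K\setminus k).
\end{aligned}
\end{equation}
We use these formulas also for functions outside $\HH$, with values in $\HH_\at$ or in the separable space of compact operators on $\HH_\at$. Identities between functions hold almost everywhere. Define
\[
(f*f')(K)=\sum_{J\subset K}f(J)f'(K\setminus J).
\]
This product is associative, and its unit is the indicator $\vac$ of the empty configuration. Both $D$ and $\partial_k$ are derivations, and $\partial_kD=(D+\omega(k))\partial_k$. For nonnegative $y$ we have
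\begin{equation}\label{sumint}
\int dK\sum_{J\subset K}y(J,K\setminus J)=\iint y(J,K)\,dJ\,dK .
\end{equation}

Let $\alpha\in\{1,\frac12,0\}$ and $\gamma(k)=\max(1,\omega(k)^{-\alpha})$. In Sections \ref{s:ban}--\ref{s:vec} we consider $H=A+\Hf+W$ under the following assumption.

\begin{itemize}
\item[\textbf{(A)}] $A$ is closed and densely defined in $\HH_\at$, and it commutes with a projection $P$ of finite rank $d\geq1$. The reduced resolvent $R(q)=(A+q)^{-1}\Pb$ exists for $q\ge0$, and
\[
\|P\|\le\kappa,\qquad (1+q)\|R(q)\|\le\kappa,\qquad \|AP\|\le\eps .
\]
There is a function $h>0$ with $\|G^\pm(k)\|\le h(k)$ and $\int h^2(1+\gamma/\omega)\,dk\le\eps^4$. If $\alpha=0$, then $d=1$. If $\alpha=\frac12$, there is a \emph{parity}, that is, a bounded operator $\Pi$ with $\Pi^2=1$ and $\Pi P=P\Pi=P$ which commutes with $A$ and anticommutes with $G^\pm(k)$.
\end{itemize}

Throughout these sections $C$ denotes constants depending only on $\kappa$, and $\eps\le\eps_0(\kappa)$ is sufficiently small. We say that the \emph{data are analytic} in a parameter if $h$ and $\Pi$ are fixed, while $P$, $AP$, $(1+q)R(q)$ and $G^\pm(k)/h(k)$ are analytic, the last two in the supremum norms over $q$ and $k$.

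For $\alpha>0$ let $w(K)$ be the product of the $1/\alpha$ largest of the numbers $\gamma(k)$, $k\in K$, or of all of them if there are fewer. For $\alpha=0$ let $w=1$. Then
\[
1\le w(J)\le w(J\cup K)\le w(J)w(K).
\]
If $\alpha>0$ and $|J|,|K|\ge1/\alpha$, we also have
\begin{equation}\label{weight}
\frac1{\omega(J)}\le w(J),\qquad \frac{w(J\cup K)}{\omega(J\cup K)}\le w(J)w(K).
\end{equation}
Indeed, each factor of $w(J)$ is at least $\omega(J)^{-\alpha}$. The product $w(J)w(K)$ consists of the factors of $w(J\cup K)$ and $1/\alpha$ further factors, each at least $\omega(J\cup K)^{-\alpha}$.

For a function $\nu>0$ on $\KK$ define
\[
\|f\|_\nu=\int\|f(K)\|\,\nu^K\,dK,\qquad \|f\|_{\nu,w}=\|wf\|_\nu .
\]
By \eqref{sumint}, these norms and $\|(1+D)f\|_\nu$ are submultiplicative. Let $\nu_0=h/(\eps\omega)$. We call $\nu$ \emph{admissible} if $\nu\ge\nu_0$ and $\int h\gamma\nu\,dk\le2\eps$. Both $\nu_0$ and $2\nu_0$ are admissible. For admissible $\nu$, \eqref{sumint} gives
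\begin{equation}\label{Wbound}
\|W^+f\|_{\nu,w}\le2\eps\|f\|_{\nu,w},\qquad \|W^-f\|_{\nu,w}\le\eps\|Df\|_{\nu,w}.
\end{equation}
The freedom in the choice of $\nu$ yields pointwise bounds.

\begin{lemma}\label{dual}
If $\|f\|_\nu\le c$ for all admissible $\nu$, then $\|f(K)\|\le c\,n^n(h\gamma/\eps)^K$ for almost all $K$ with $|K|=n\ge1$.
\end{lemma}

\begin{proof}
Let $\Lambda_1,\dots,\Lambda_n\subset\KK$ have finite positive measure, and put $y_i=\eps1_{\Lambda_i}/(|\Lambda_i|h\gamma)$. Then $\nu=\nu_0+\frac1n\sum_iy_i$ is admissible. Expanding $\nu^K$ and using the symmetry of $f$, we get
\[
n^{-n}\int\|f(k_1,\dots,k_n)\|\prod_iy_i(k_i)\,dk_i\le c .
\]
So the average of $\|f(K)\|(\eps/h\gamma)^K$ over every such rectangle is at most $cn^n$.
\end{proof}

\section{The Fixed Point Equation}\label{s:fix}

Let $F=PFP$ be a function with $F(\emptyset)=0$. If $\alpha=\frac12$, assume that $F(K)=0$ for odd $|K|$. By recursion in $|K|$ there are unique functions $\Psi$ and $B_k$, $k\in\KK$, with
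\begin{gather}
D\Psi=F*\Psi,\qquad \Psi(\emptyset)=P,\label{Psi}\\
(D+\omega(k))B_k=\partial_kF+F*B_k-B_k*F.\label{B}
\end{gather}
We measure $B=(B_k)$ in the norm
\[
\|B\|'_{\nu,w}=\iint\omega(k)\,w(K\cup k)\,\nu^{K\cup k}\,\|B_k(K)\|\,dk\,dK .
\]

\begin{lemma}\label{logder}
We have $\partial_k\Psi=B_k*\Psi$. If $\|F\|_{\nu,w}\le\frac14$, then $B$ is given by a norm convergent power series in $F$, and $\|B\|'_{\nu,w}\le2\|F\|_{\nu,w}$. If moreover $\alpha>0$, then $\|(1+D)(\Psi-P\vac)\|_\nu\le C\|F\|_{\nu,w}$.
\end{lemma}

\begin{proof}
By the Leibniz rule, both $\partial_k\Psi$ and $B_k*\Psi$ solve
\[
(D+\omega(k))Y=F*Y+(\partial_kF)*\Psi .
\]
This equation determines $Y$ recursively, so the two functions agree.

By \eqref{sumint}, the family $(D+\omega(k))^{-1}\partial_kF$ has norm exactly $\|F\|_{\nu,w}$. If $\alpha=0$, then $d=1$, the commutator in \eqref{B} vanishes, and this family is $B$. Let $\alpha>0$. Then $F(J)$ vanishes for $|J|<1/\alpha$. For $\alpha=\frac12$ we solve \eqref{B} among families supported on odd $|K|$, so that $|K\cup k|\ge1/\alpha$ on the support in both cases. By \eqref{weight}, the linear map
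\[
B_k\mapsto(D+\omega(k))^{-1}(F*B_k-B_k*F)
\]
has norm at most $2\|F\|_{\nu,w}\le\frac12$. A Neumann series gives the claims on $B$. Finally, the first inequality in \eqref{weight} gives $\|D^{-1}(F*f)\|_\nu\le\|F\|_{\nu,w}\|f\|_\nu$. Iterating $\Psi=P\vac+D^{-1}(F*\Psi)$ bounds $\Psi-P\vac$, and \eqref{Psi} then bounds $D\Psi$.
\end{proof}

We encode all unknowns in one function $Z$ with values in the compact operators. If there is a parity, we restrict $Z$ to the closed subspace defined by
\begin{equation}\label{parity}
\Pi Z(K)=(-1)^{|K|}Z(K).
\end{equation}
Given $Z$, define functions $F,\eta,u$, a number $E$ and a counterterm $M$ by
\[
F=(1-\vac)PZP,\qquad \eta=R(D)ZP,\qquad u=P\vac+\eta,\qquad EP+M=-PZ(\emptyset)P .
\]
Under \eqref{parity}, $F$ vanishes for odd $|K|$. With $\Psi$ and $B$ as above, put
\begin{gather*}
\psi=u*\Psi,\qquad L=A+D+W-E-M,\\
\Phi(Z)=-AP\vac-\eta*F+E\eta-Wu-\int G^-(k)\,u*B_k\,dk .
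\end{gather*}

\begin{proposition}\label{fix}
The map $\Phi$ has a fixed point $Z$ with $\|Z\|_{\nu,w}\le C\eps$ for every admissible $\nu$. It has the following properties.
\begin{itemize}
\item[(a)] $L\psi=0$ in the sense of \eqref{pointwise}. If $\alpha>0$, then $\|(1+D)(\psi-P\vac)\|_\nu\le C\eps$ for every admissible $\nu$.
\item[(b)] If the data are analytic, so is $Z$. If $W=0$, then $Z=-AP\vac$.
\item[(c)] The fixed points $Z^\tau$ for the coupling functions $1_{\omega\ge\tau}G^\pm$ converge to $Z$ in $\|\cdot\|_{\nu_0,w}$ as $\tau\downarrow0$. They vanish on configurations containing a boson with $\omega(k)<\tau$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix an admissible $\nu$. By (A), $\|(1+D)\eta\|_{\nu,w}$, $\|F\|_{\nu,w}$, $|E|$ and $\|M\|$ are at most $C\|Z\|_{\nu,w}$. The integral in $\Phi(Z)$ has norm at most $\eps\|u\|_{\nu,w}\|B\|'_{\nu,w}$. By \eqref{Wbound} and Lemma~\ref{logder}, $\Phi$ is therefore analytic on the ball of radius $1/(4\kappa^2)$, and there
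\[
\|\Phi(Z)\|_{\nu,w}\le C\big(\eps+\|Z\|_{\nu,w}^2\big).
\]
If there is a parity, each term of $\Phi(Z)$ satisfies \eqref{parity}, since $B_k$ is supported on odd $|K|$. By Cauchy's estimate, the derivative of $\Phi$ is bounded by $5C\sqrt\eps$ on the ball of radius $\sqrt\eps$. So $\Phi$ is a contraction of that ball, with values in the ball of radius $2C\eps$. The iterates $\Phi^n(0)$ do not depend on $\nu$, and hence neither does their limit $Z$.

The iterates are analytic in the parameters and converge uniformly, which gives (b). They also have the support property in (c). If $\Phi^\tau$ is the map with cutoff, then $\|Z^\tau-Z\|_{\nu_0,w}\le2\|\Phi^\tau(Z)-\Phi(Z)\|_{\nu_0,w}$, which tends to zero by dominated convergence.

For (a), the Leibniz rule, Lemma~\ref{logder} and $M\eta=0$ give
\begin{align*}
(A+D)\psi&=\big(AP\vac+\Pb ZP+F+\eta*F\big)*\Psi,\\
W\psi&=\Big(Wu+\int G^-(k)\,u*B_k\,dk\Big)*\Psi,\\
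-(E+M)\psi&=\big(PZ(\emptyset)P\vac-E\eta\big)*\Psi .
\end{align*}
The sum is $(ZP-\Phi(Z))*\Psi$. It vanishes because $Z=\Phi(Z)=\Phi(Z)P$. The bound on $\psi$ follows from Lemma~\ref{logder}.
\end{proof}

\section{Construction of the Eigenvectors}\label{s:vec}

From now on $E$, $M$, $\psi$ and $L$ belong to the fixed point of Proposition~\ref{fix}. We show that $\psi$ defines vectors in the Hilbert space. The following theorem involves no irreducibility assumption, and its constants depend only on $\kappa$.

\begin{theorem}\label{core}
Suppose (A) holds with $\eps\le\eps_0(\kappa)$. Then $|E|+\|M\|\le C\eps$, and the operator $L=H-E-M$ in $\HH$ has the following properties.
\begin{itemize}
\item[(a)] If $\alpha>0$ or if there is a parity, then $\psi=\psi P$ maps $\HH_\at$ into $D(H)$, $L\psi=0$, and $\|\psi-\iota P\|\le C\eps$.
\item[(b)] If $\alpha=1$, then $\ker L=\ran\psi$.
\item[(c)] If $A=A^*$, $P=P^*$ and $G^-=(G^+)^*$, then $E\in\R$, $M=M^*$ and $\inf\sigma(L)=0$.
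\item[(d)] If the data are analytic, then so are $E$, $M$ and, in the situation of (a), $\psi\in\mathcal L(\HH_\at,\HH)$.
\end{itemize}
\end{theorem}

We need two lemmas. Call the interaction \emph{cut off} if $G^\pm$ vanish on $\{\omega<\tau\}$ for some $\tau>0$. Let $\DD_\lambda$ be the space of $D(A)$-valued functions $f$ with $\|(1+D)f\|_\lambda<\infty$.

\begin{lemma}\label{lower}
Suppose that $\alpha>0$ or that the interaction is cut off. Let $\lambda$ be a function with $0<\lambda\le\nu_0$ and $\|G^-(k)\|\le\eps\omega(k)\lambda(k)$. Then there is $C_1$ such that
\begin{equation}\label{resolvent}
q\|f\|_\lambda\le C_1\|(L+q)f\|_\lambda\qquad(q>0,\ f\in\DD_\lambda).
\end{equation}
If $\alpha>0$, then $C_1$ depends only on $\kappa$, and every $f\in\DD_\lambda$ with $Lf=0$ equals $\psi v$ for some $v\in\ran P$.
\end{lemma}

\begin{proof}
Let $\alpha>0$. By Lemma~\ref{logder} and a Neumann series, there is $\Psi^{-1}=P\Psi^{-1}P$ with $\Psi*\Psi^{-1}=P\vac$ and $\|(1+D)\Psi^{-1}\|_\lambda<\infty$. Put $p=\Psi^{-1}*Pf$ and $r=f-\psi*p$. Then $p,r\in\DD_\lambda$ and $p=Pp$. Since $P\psi=\Psi$, we have $Pr=0$, and so $Mr=0$. From $L\psi=0$ and the Leibniz rule we obtain
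\begin{gather}
(L+q)f=(D+q)p+(A+D+q)r+y,\label{split}\\
y=(\psi-P\vac)*(D+q)p+\int G^-(k)\,\psi*\partial_kp\,dk+(W-E)r .\notag
\end{gather}
For $q\ge0$ let $\Delta=\|(D+q)p\|_\lambda+\|(1+D+q)r\|_\lambda$. The integral has norm at most $\eps\|\psi\|_\lambda\|Dp\|_\lambda$, and the bounds \eqref{Wbound} hold for $\|\cdot\|_\lambda$ as well. Hence $\|y\|_\lambda\le C\eps\Delta$. Applying $P$ and $(1+D+q)R(D+q)$ to \eqref{split} gives
\[
\Delta\le C\|(L+q)f\|_\lambda+C\eps\Delta .
\]
Thus $\Delta\le C\|(L+q)f\|_\lambda$, which implies \eqref{resolvent}. If $q=0$ and $Lf=0$, then $r=0$ and $Dp=0$, so $f=\psi\,p(\emptyset)$.

Now let $\alpha=0$ and let the interaction be cut off. Since $d=1$, we may regard $F$, $B_k$ and $\Psi$ as scalar functions. By Proposition~\ref{fix}(c), $\|D^{-1}F\|_\nu<\infty$ for admissible $\nu$. So $\Psi^{\pm1}=\exp_*(\pm D^{-1}F)$ satisfy $\|(1+D)\Psi^{\pm1}\|_\nu<\infty$. We have $L(\Psi*f)=\Psi*L'f$, where
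\[
L'f=Lf+F*f+\int G^-(k)\,B_k*f\,dk .
\]
Here $L'u=0$ and $\|(L'-L)f\|_\lambda\le C\eps\|f\|_\lambda$. The argument above applies with $L'$ and $u$ in place of $L$ and $\psi$, with $p=Pf$ and the additional term $(L'-L)r$ in $y$. This proves \eqref{resolvent} for $L'$, and hence for $L$ with a constant depending on the cutoff.
\end{proof}

\begin{lemma}\label{coherent}
If $\alpha>0$ or the interaction is cut off, then with $C_1$ as above for $\lambda=\nu_0$,
\[
\|\psi(K)\|\le\|\psi\|_{\nu_0}\prod_{k\in K}\frac{C_1\|G^+(k)\|}{\omega(k)} .
\]
\end{lemma}

\begin{proof}
Let $f=\psi v$ with $\|v\|=1$, and let $\partial_K=\prod_{k\in K}\partial_k$. By \eqref{sumint},
\[
\int\nu_0^K\,\|(1+D)\partial_Kf\|_{\nu_0}\,dK\le\|(1+D)f\|_{2\nu_0}<\infty .
\]
So $\partial_Kf\in\DD_{\nu_0}$ for almost all $K$. Applying $\partial_K$ to $Lf=0$ gives
\[
(L+\omega(K))\,\partial_Kf=-\sum_{k\in K}G^+(k)\,\partial_{K\setminus k}f .
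\]
Now use \eqref{resolvent} with $q=\omega(K)$. Since $\sum_{k\in K}\omega(k)/\omega(K)=1$, induction on $|K|$ shows that $\|\partial_Kf\|_{\nu_0}$ obeys the asserted bound. Finally, $\|f(K)\|=\|(\partial_Kf)(\emptyset)\|\le\|\partial_Kf\|_{\nu_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
The bound on $E$ and $M$ follows from Proposition~\ref{fix}. By Lemma~\ref{reg}(a), $\psi v\in D(H_{\rm f}^{1/2})$ implies $\psi v\in\ker L\subset D(H)$. If the interaction is cut off, this is the case for every $\alpha$, by Lemma~\ref{coherent}.

(a) Let $\alpha>0$. Multiplying the bounds of Lemmas \ref{dual} and \ref{coherent}, we find for $|K|=n\ge1$
\[
\|\psi(K)\|^2\le C\,(C_1n/\eps)^n\,(h^2\gamma/\omega)^K .
\]
Since $n^n\le e^nn!$, the integral of this over $K\ne\emptyset$ is at most $C\sum_{n\ge1}(eC_1\eps^3)^n$. Together with $\|\psi(\emptyset)-P\|\le C\eps$ this gives $\|\psi-\iota P\|\le C\eps$. As $\int h^2\gamma\,dk<\infty$, the same bound shows $\int\omega(K)\|\psi(K)\|^2dK<\infty$.

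Let $\alpha=0$ and suppose there is a parity. Assume first that the interaction is cut off. The scalar function $F$ vanishes for $|J|\le1$, and $|F(J)|\le j^j(h/\eps)^J$ for $|J|=j$ by Lemma~\ref{dual}. Let $|K|=n\geq1$ and $\omega(K)\le1$, and put $x=\eps\omega^{1/2}/(2e\sqrt n\,h)$. We have $\sum_{k\in K}\omega(k)^{1/2}\le\sqrt n$, and $\omega(k)^{1/2}\omega(k')^{1/2}\le\omega(J)$ for $k,k'\in J$. Therefore
\[
\sum_{J\subset K,\ |J|\ge2}\frac{|F(J)|}{\omega(J)}\,x^J\le\sum_{j\ge2}\frac{j^j}{j!}(2e\sqrt n)^{-j}\,n^2\,n^{(j-2)/2}\le n .
\]
Now $\Psi(K)$ is the sum, over all partitions of $K$, of the products of $F(J)/\omega(J)$ over the blocks $J$. Hence $|\Psi(K)|x^K\le e^n$. With $\chi=P1_{\Hf\le1}$ it follows that
\[
\|\chi\psi-\iota P\|^2\le C\sum_{n\ge1}\frac{n^n}{n!}(4e^4\eps^2)^n\le C\eps^2 .
\]
On $\ran(1-\chi)$ the operator $(1+\Hf)(A+\Hf)^{-1}$ is bounded by $C$. The eigenvalue equation and \eqref{rel} thus give
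\[
\|(1+\Hf)(1-\chi)\psi\|\le C\|(W-E)\psi\|\le C\eps\|(1+\Hf)\psi\| .
\]
So $\|(1+\Hf)(\psi-\iota P)\|\le C\eps$, uniformly in the cutoff $\tau$. By Proposition~\ref{fix}(c), $\psi^\tau(K)\to\psi(K)$ almost everywhere along a sequence $\tau\to0$. Fatou's lemma gives the same bound without cutoff, and (a) follows.

(b) If $\lambda\in L^2(\KK)$, the Cauchy--Schwarz inequality gives $\|f\|_\lambda\le e^{\|\lambda\|_2^2/2}\|f\|$, and hence $D(H)\subset\DD_\lambda$. For $\alpha=1$ we have $\nu_0\in L^2$, so Lemma~\ref{lower} applies to every element of $\ker L$.

(c) Assume first that the interaction is cut off at $\tau$. Then $0$ is an eigenvalue of $L$, and $\psi^*(L-L^*)\psi=0$. This shows $E\in\R$ and $M=M^*$, directly if $d=1$ and by Lemma~\ref{unique} otherwise. Use Lemma~\ref{lower} with $\lambda=h/(\eps\max(\omega,\tau))\in L^2$. Fix $q>0$ and put $c=q/(2C_1)$. Then $c\|f\|_\lambda\le\|(L+q\pm ic/2)f\|_\lambda$ for $f\in D(H)$. If $\|f(K)\|\le\lambda^K$, it follows for all $n$ that
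\[
\inn{f,((L+q)^2+c^2/4)^{-n}f}\le\big\|((L+q)^2+c^2/4)^{-n}f\big\|_\lambda\le c^{-2n}\|f\|_\lambda .
\]
So the spectral measure of $L$ in $f$ vanishes on the interval of radius $c/2$ around $-q$. Such $f$ span a dense subspace. Hence $-q\notin\sigma(L)$, and $\inf\sigma(L)=0$. The cutoff is removed by Proposition~\ref{fix}(c) and \eqref{rel}.

(d) For $E$ and $M$ this follows from Proposition~\ref{fix}(b). On configurations with at most $n$ bosons, all of energy at least $1/n$, the function $\psi$ is obtained from $Z$ by finitely many bounded multilinear operations. Hence $\inn{f,\psi v}$ is analytic for every $f\in\HH$ supported on these configurations with $\|f(K)\|\le n\nu_0^K$. As $n$ varies, these $f$ are dense. Since $\psi$ is bounded by (a), it is analytic.
\end{proof}

\section{Hamiltonians with Infrared Cutoff}\label{s:cut}

We first note that under Hypothesis~\ref{H1} the coupling functions have a common majorant near $s_0$. Expand $G^\pm_s=\sum_\beta G^\pm_\beta(s-s_0)^\beta$. For small $\rho_0>0$ put
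\begin{equation}\label{major}
h_0(k)=h_*(k)+\sum_{\pm,\beta}\|G_\beta^\pm(k)\|\,\rho_0^{|\beta|},
\end{equation}
where $h_*>0$ is any function satisfying \eqref{IR}. By Cauchy's estimates $h_0$ satisfies \eqref{IR}. On the polydisc of radius $\rho_0$, the functions $G_s^\pm/h_0$ are bounded by $1$ and analytic in the supremum norm.

In the rest of this section we assume the hypotheses of Theorem~\ref{main2}. For $\tau>0$ factor $\mathcal F=\mathcal F_{\ge\tau}\otimes\mathcal F_{<\tau}$ according to the value of $\omega$. Let $H^\tau(s)$ be the Hamiltonian on $\HH_\at\otimes\mathcal F_{\ge\tau}$ which contains only the bosons with $\omega\ge\tau$. For real $s$ let $\Sigma_\tau(s)=\inf\sigma(H^\tau(s))$. Let $N_\tau$ be the number of bosons with $\omega<\tau$, and put
\[
\zeta_\tau^2=\int_{\omega<\tau}h_0^2\,\omega^{-2}\,dk .
\]
Then $\zeta_\infty<\infty$, and $\zeta_\tau\to0$ as $\tau\to0$. We write $G=G^+_s$ and drop $s$ from the notation.

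\begin{lemma}\label{close}
Let $s$ be real and close to $s_0$. Then $\Sigma\le\Sigma_\tau\le\Sigma+\tau\zeta_\tau^2$, and every normalized ground state $\varphi$ of $H$ satisfies
\begin{equation}\label{energy}
\inn{\varphi,(H^\tau-\Sigma_\tau)\varphi}\le\tau\zeta_\tau^2 .
\end{equation}
If $P$ is an orthogonal projection with $H^\tau-\Sigma_\tau\ge\frac\tau4\Pb$, then $\|(1-P\otimes P_\Omega)Q\|^2\le5\zeta_\tau^2$.
\end{lemma}

\begin{proof}
Trial states with no bosons below $\tau$ give $\Sigma\le\Sigma_\tau$. As quadratic forms,
\[
H-H^\tau=\int_{\omega<\tau}\Big[\omega\,(a+G/\omega)^*(a+G/\omega)-G^*G/\omega\Big]dk\ge-\tau\zeta_\tau^2 .
\]
This gives the upper bound on $\Sigma_\tau$ and \eqref{energy}. By Lemma~\ref{reg}(b), $\|a(k)\varphi\|\le h_0(k)/\omega(k)$, so $\inn{\varphi,N_\tau\varphi}\le\zeta_\tau^2$. It remains to note that $1-P\otimes P_\Omega\le\Pb+N_\tau$.
\end{proof}

\begin{proposition}\label{gap}
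Let $s=s_0$, and let $P_\tau$ be the spectral projection of $H^\tau$ for $[\Sigma_\tau,\Sigma_\tau+\tau/2]$. Then $Q$ has finite rank $d\ge1$. For all small $\tau>0$, the projection $P_\tau$ has rank $d$ and $\|(H^\tau-\Sigma_\tau)P_\tau\|\le2\tau\zeta_\tau^2$.
\end{proposition}

\begin{proof}
Identify $P_\tau$ with $P_\tau\otimes P_\Omega$, and set $H^0=H$, $\Sigma_0=\Sigma$, $P_0=Q$. Let $\tau\ge0$ and let $\varphi\in\ran P_\tau$ be a unit vector. By Lemma~\ref{close},
\begin{equation}\label{minimizing}
\inn{\varphi,(H-\Sigma)\varphi}\le\tau\big(\tfrac12+\zeta_\tau^2\big).
\end{equation}
The vector $\varphi'=(H^\tau-\Sigma_\tau)\varphi$ lies in $\ran P_\tau$ and has norm at most $\tau/2$. For $\omega(k)\ge\tau$, Lemma~\ref{reg}(b) gives
\begin{equation}\label{pull}
a(k)\varphi=(H^\tau-\Sigma_\tau+\omega(k))^{-1}\big(a(k)\varphi'-G(k)\varphi\big).
\end{equation}
We claim that
\begin{equation}\label{number}
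\|N_\rho^{1/2}P_\tau\|\le2\zeta_\rho\qquad(0<\rho\le\infty).
\end{equation}
For $\tau=0$ this is immediate from \eqref{pull}. For $\tau>0$ the left side, say $x$, is finite because $\ran P_\tau\subset D(\Hf)$ contains only bosons with $\omega\ge\tau$. Then \eqref{pull} gives $x\le x/2+\zeta_\rho$.

Next we prove compactness. Fix $\eps>0$. Choose $\rho$ with $\zeta_\rho\le\eps$, and choose $\pi$ from Hypothesis~\ref{H6}(ii). For small $\tau$, \eqref{minimizing} implies $\|(1-\pi)\varphi\|\le2\eps$. By \eqref{pull} and \eqref{number}, the function $k\mapsto a(k)\varphi$ differs in $L^2(\KK;\HH)$ by at most $2\eps+\zeta_\infty(\tau/\rho+2\eps)$ from
\[
-1_{\omega(k)\ge\rho}\,(H^\tau-\Sigma_\tau+\omega(k))^{-1}G(k)\pi\varphi .
\]
Since $\pi$ has finite rank, $G\pi$ is Bochner measurable. So we can approximate $1_{\omega\ge\rho}G\pi$ in $L^2$, and $1/\omega$ uniformly on $\{\omega\ge\rho\}$, by simple functions. For $T\ge0$ we have $\|(T+x)^{-1}-(T+x')^{-1}\|\le|1/x-1/x'|$. Hence, for small $\tau$, the function $a(\cdot)\varphi$ is within $O(\eps)$ of a function that is constant on each of finitely many sets of finite measure and zero elsewhere. These sets do not depend on $\tau$ or $\varphi$. Let $\pi'$ be the orthogonal projection in $L^2(\KK)$ onto the span of their indicators. Then
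\[
\|(1-\Gamma(\pi'))\varphi\|^2\le\inn{\varphi,d\Gamma(1-\pi')\varphi}=\|(1-\pi')a(\cdot)\varphi\|^2=O(\eps^2).
\]
By \eqref{number}, $\varphi$ is therefore within $O(\eps)$ of the finite dimensional range of $\pi\otimes\Gamma(\pi')1_{N_\infty\le\eps^{-2}}$.

Consequently every sequence of unit vectors $\varphi_j\in\ran P_{\tau_j}$ with $0\le\tau_j\to0$ has a convergent subsequence. Its limit is a ground state by \eqref{minimizing}. Thus $Q$ has finite rank and $\|(1-Q)P_\tau\|\to0$. Lemma~\ref{close} gives $\|(1-P_\tau)Q\|\to0$. So $P_\tau\to Q$ in norm, and the ranks agree for small $\tau$. They are nonzero because $P_\tau\ne0$ for $\tau>0$. Finally, for small $\tau$ every unit vector in $\ran P_\tau$ has the form $P_\tau\varphi$ with $\varphi\in\ran Q$ and $\|\varphi\|^2\le2$. The last claim now follows from \eqref{energy}.
\end{proof}

\section{Analyticity of Eigenvalues and Eigenvectors}\label{s:ana}

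In both proofs we first determine $\kappa$. We then fix $\eps\le\min(\eps_0(\kappa),1/8)$ so small that the bound $C\eps$ in Theorem~\ref{core}(a) is at most $\delta_0(\kappa)$.

\begin{proof}[Proof of Theorem \ref{main1}]
\underline{Step 1}: Assumption (A) holds with analytic data near $(s_0,0)$.

Take $A=H_\at(s)-E_\at$, $P=P_\at(s)$ and the coupling functions $gG_s^\pm$. Hypothesis~\ref{H2} provides $\kappa$. Since $AP=0$ at $s_0$, we have $\|AP\|\le\eps$ on a small polydisc $X_b$ around $s_0$. For each $q$ the function $(1+q)R(q)=(1+q)(A+P+q)^{-1}\Pb$ is analytic in $s$. It is uniformly bounded, so by Cauchy's estimates it is analytic in the supremum norm. With $h_0$ from \eqref{major}, the function $h=g_bh_0$ satisfies (A) if $g_b$ is small. Under Hypothesis~\ref{H5}, the projection $\frac12(1-\Pi)P_\at(s)$ is continuous and vanishes at $s_0$, hence on $X_b$. So $\Pi$ is a parity.

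Theorem~\ref{core} now gives analytic $E$, $M$ and $\psi$. We set $E_g(s)=E_\at+E$. If $d=1$, then $M=0$, and Theorem~\ref{core}(c) proves the last assertion of the theorem.

\medskip\noindent\underline{Step 2}: $M=0$.

The adjoint data $A^*$, $P^*$, $(gG_s^\mp)^*$ also satisfy (A) and are analytic in $(\bar s,\bar g)$. Let $E'$, $M'$, $\phi$ be the objects that Theorem~\ref{core} assigns to them. Evaluating $\phi^*H\psi$ in two ways gives $\phi^*(E-\overline{E'}+M-M'^*)\psi=0$. By Lemma~\ref{unique}, $E'=\overline E$ and $M'=M^*$, so $L^*\phi=0$. At $g=0$ we have $\psi=\iota P$ and $\phi=\iota P^*$, by Proposition~\ref{fix}(b). Hypothesis~\ref{H3} and Lemma~\ref{schur}(a) show that $M=0$ for all $(s,g)$ near $(s_0,0)$ with $g\ge0$. By analyticity $M$ vanishes identically.

\medskip\noindent\underline{Step 3}: Conclusion.

The operator $T=\phi^*\psi+\Pb$ is analytic, commutes with $P$, and equals $1$ at $g=0$. After shrinking $g_b$ we may define $P_g(s)=\psi T^{-1}\phi^*$. Since $T^{-1}\phi^*\psi=P$, this is a projection onto $\ran\psi$. Its relations with $H_g(s)$ follow from $L\psi=0$ and $L^*\phi=0$. Let $\psi_{g,j}(s)=\psi e_j$ for a basis $(e_j)$ of $\ran P_\at(s_0)$. These vectors are independent near $(s_0,0)$. This proves (i) and (ii). Parts (iii) and (iv) are Theorem~\ref{core}(b) and (c).
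\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
\underline{Step 1}: After rescaling, (A) holds with $\alpha=1$ and $\kappa$ independent of $\tau$.

Take $\HH_\at\otimes\mathcal F_{\ge\tau}$ as the atomic space and the bosons with $\omega<\tau$ as the field. Use the dispersion relation $\omega/\tau$, the coupling functions $G_s^\pm/\tau$, the majorant $h=h_0/\tau$, and
\[
A(s)=\tau^{-1}\big(H^\tau(s)-\Sigma_\tau(s_0)\big).
\]
The resulting Hamiltonian is $\tau^{-1}(H(s)-\Sigma_\tau(s_0))$, and the integral in (A) is at most $2\zeta_\tau^2$. Let $\tau$ be small, and let $P(s)$ be the Riesz projection of the analytic family $A(s)$ for the circle $|z|=1/4$. By Proposition~\ref{gap}, at $s_0$ it is an orthogonal projection of rank $d$, and
\[
\|AP\|\le2\zeta_\tau^2,\qquad A+P\ge\tfrac12,\qquad (1+q)\|R(q)\|\le2 .
\]
For $s$ near $s_0$ we have $\|P(s)\|\le2$. By \eqref{largeq} there is $q_1=q_1(\tau)$ such that $(1+q)\|(A(s)+q)^{-1}\|\le4C_0$ for $q\ge q_1$. On the compact range $0\le q\le q_1$, continuity of $R(q)=(A+P+q)^{-1}\Pb$ gives $(1+q)\|R(q)\|\le3$ for $s$ in a neighborhood of $s_0$ that depends on $\tau$. So we may take $\kappa=\max(3,12C_0)$.

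This determines $\eps$ and $\delta_0$. Fix a small $\tau$ with $2\zeta_\tau^2\le\eps^4$ and $5\zeta_\tau^2\le\delta_0^2$. Then (A) holds on a small polydisc $X_b$ around $s_0$, and the data are analytic as in the previous proof. For real $s\in X_b$, the part of $A(s)$ in $\ran\Pb(s)$ has no spectrum in $(-\infty,0]$. By continuity, it has none in $[0,3/8]$ either, once $X_b$ is small enough. Since $\inf\sigma(A(s))\le1/8$, we obtain
\begin{equation}\label{gaps}
H^\tau(s)-\Sigma_\tau(s)\ge\tfrac\tau4\,\Pb(s).
\end{equation}
Denote the objects given by Theorem~\ref{core} by $\hat E(s)$, $M(s)$ and $\psi(s)$. Put $E(s)=\Sigma_\tau(s_0)+\tau\hat E(s)$. For a basis $(e_j)$ of $\ran P(s_0)$ let $\psi_j(s)=\psi(s)e_j$, and let $\mathsf M(s)$ be the matrix of $P(s_0)M(s)P(s_0)$. If $X_b$ is small, the $\psi_j(s)$ form a basis of $\ran\psi(s)$, and $\mathsf M(s)=0$ if and only if $M(s)=0$.

\medskip\noindent\underline{Step 2}: Proof of (i) and (ii).

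Let $s\in X_b$ be real. By \eqref{gaps} and Lemma~\ref{close}, $\|(1-P(s)\otimes P_\Omega)Q(s)\|\le\delta_0<1$. Hence $m(s)\le d$. If $m(s)=d$, the two orthogonal projections have the same finite rank, so their difference has norm at most $\delta_0$. Then $\phi=Q(s)\iota P(s)$ satisfies $\|\phi-\iota P(s)\|\le\delta_0$. Applying $\phi^*$ to $L\psi=0$ gives
\[
\phi^*\big(E(s)-\Sigma(s)+\tau M(s)\big)\psi(s)=0 ,
\]
and Lemma~\ref{unique} yields $M(s)=0$. Conversely, let $M(s)=0$. Then Theorem~\ref{core}(b) and (c) show that $E(s)=\Sigma(s)$ and $\ran Q(s)=\ran\psi(s)$. In particular $m(s)=d$.

\medskip\noindent\underline{Step 3}: Proof of (iii) and of the final assertion.

If $d=1$, then $M=0$. In the symmetric case we have $\ran\psi(s_0)=\ran Q(s_0)$ by Step~2. Lemma~\ref{schur}(b) shows that $M(s)=0$ for real $s$ near $s_0$, hence on all of $X_b$.

If $m$ is constant near $s_0$, then $\Sigma=E$ there, and $\ran Q$ has a real analytic basis. So $\Sigma$ and $Q$ are real analytic. Conversely, a norm continuous family of projections has locally constant rank.
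\end{proof}

\section{Optimality of the Infrared Condition}\label{s:opt}

\begin{proof}[Proof of Theorem \ref{main3}]
(a) By Lemma~\ref{reg}(b), a ground state satisfies $\partial_k\varphi=-gG^+(k)\varphi/\omega(k)$. Thus $\varphi(K)=(-gG^+/\omega)^K\varphi(\emptyset)$. This is a nonzero element of $\HH$ only if $G^+/\omega\in L^2$.

(b) Let $n_\lambda$ be the number of photons of polarization $\lambda$. The symmetries $\sigma_1\otimes(-1)^{n_2}$ and $\sigma_2\otimes(-1)^{n_1}$ act irreducibly on $\C^2\otimes\Omega$. So Hypotheses \ref{H2}--\ref{H4} hold, with $P_\at=1$. Let $Y$ be the real Hilbert space defined by \eqref{Y}, and let $\EE(f)$ be the ground state energy at $g=1$. It is continuous on $Y$ by \eqref{rel}. Suppose that $g\mapsto\EE(gf)$ is analytic at $0$ for every $f\in Y$.

\medskip\noindent\underline{Step 1}: The Taylor coefficients obey a uniform bound.

Let $Y_n$ be the set of $f$ for which $g\mapsto\EE(gf)$ extends from $(-1/n,1/n)$ to an analytic function on $|g|<1/n$ bounded by $1$. These sets cover $Y$, and they are closed by Montel's theorem. By Baire's theorem some $Y_n$ contains a closed ball of radius $r>0$. We may assume that its center $f_0$ vanishes near $k=0$. Let $f$ vanish near $k=0$, with $\|f\|_Y\le r$. By Theorem~\ref{main2}, $\EE(af_0+bf)=\sum_jp_j(a,b)$ near $(0,0)$, with homogeneous polynomials $p_j$ of degree $j$. For $t\in[-1,1]$ we have $|p_j(1,t)|\le n^j$. The coefficient of $t^j$ in this polynomial is $p_j(0,1)$. Chebyshev's bound on leading coefficients therefore gives
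\begin{equation}\label{cheb}
|p_j(0,1)|\le(2n)^j .
\end{equation}

\medskip\noindent\underline{Step 2}: The energy of a two-mode model has an entire Taylor series.

On $\C^2\otimes L^2(\R^2)$ let
\[
T(g)=\sum_{\lambda=1,2}\big(a_\lambda^*a_\lambda+g\sigma_\lambda(a_\lambda+a_\lambda^*)\big),\qquad e(g)=\inf\sigma(T(g))\quad(g\in\R).
\]
Fix $c>0$. Let $f$ be constant on the shell $\rho\le|k|\le(1+\delta)\rho$ and zero elsewhere, with $L^2$ norm $c\rho$. Since $\theta\to0$, we can fix $\rho$ so small that $\|f\|_Y\le r$ for all $\delta\in(0,1]$. Comparing $\Hf$ on the shell with the number operator gives
\[
\rho\,e(cb)\le\EE(bf)\le(1+\delta)\rho\,e\big(cb/(1+\delta)\big).
\]
Assumption (A) holds for the coupling $bf$, with $\alpha=1$, on a disc $|b|<b_0$ independent of $\delta$. The counterterm vanishes on this disc by Lemma~\ref{schur} and analyticity. So by Theorem~\ref{core}, $\EE(bf)=\sum_jp_j(0,1)b^j$ for real $|b|<b_0$. Let $\delta\to0$ and use \eqref{cheb}. We find that $e$ is given near $0$ by a power series with radius of convergence at least $c/(2n)$. As $c$ was arbitrary, this series defines an entire function $\tilde e$.

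\medskip\noindent\underline{Step 3}: Contradiction.

The operator $(T(g)-\tilde e(g))(T(0)+1)^{-1}$ is the identity plus an entire compact operator valued function. It is not invertible for small real $g$. By the analytic Fredholm theorem, $\tilde e(g)$ is an eigenvalue of $T(g)$ for every $g\in\C$. For real $g$, the Schr\"odinger representation gives
\[
T(g)\ge\tfrac12|x|^2-\sqrt2\,|g||x|-1\ge-g^2-1 .
\]
Since $\operatorname{Re}T(g)=T(\operatorname{Re}g)$, it follows that $\operatorname{Re}\tilde e(g)\ge-|g|^2-1$ on $\C$. By the Borel--Carath\'eodory inequality, $\tilde e$ is a polynomial of degree at most two. Second order perturbation theory then gives $\tilde e(g)=-2g^2$. This contradicts the lower bound for real $g>1$.
\end{proof}

\appendix
\section{Field Operators}\label{app}

If $\|G^\pm(k)\|\le h(k)$, the standard estimates for creation and annihilation operators (see \cite[Appendix C]{HL}) give
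\begin{equation}\label{rel}
\|Wf\|\le2\Big(\int h^2(1+\omega^{-1})\,dk\Big)^{1/2}\|(\Hf+1)^{1/2}f\| .
\end{equation}
Let $A$ be closed and densely defined, with $\|(A+q)^{-1}\|\le C_0/q$ for $q\ge q_0$. Up to an additive constant, this covers all atomic Hamiltonians used above, for $s$ near $s_0$. We define $H_0=A+\Hf$ by $(H_0f)(K)=(A+\omega(K))f(K)$ on its maximal domain. Its resolvent acts pointwise, so $\|(\Hf+q)(H_0+q)^{-1}\|\le C_0$ for $q\ge q_0$. By \eqref{rel}, $\|W(H_0+q)^{-1}\|=O(q^{-1/2})$. Hence $H=H_0+W$ is closed on $D(H_0)\subset D(\Hf)$, and
\begin{equation}\label{largeq}
\|(H+q)^{-1}\|\le2C_0/q
\end{equation}
for $q$ above a threshold depending only on $C_0$, $q_0$ and $h$. The Neumann series also shows that $H$ is an analytic family if $A$ and $G^\pm$ are analytic and these bounds are uniform. If $A=A^*$ and $G^-=(G^+)^*$, then $H$ is self-adjoint and bounded below. By \eqref{rel}, $\inf\sigma(H)$ is then continuous in $G^+\in L^2_0$.

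\begin{lemma}\label{reg}
(a) Let $f\in D(H_{\rm f}^{1/2})$ take values in $D(A)$. If the function $(A+D+W)f$ defined by \eqref{pointwise} lies in $\HH$, then $f\in D(H)$.

(b) (Pull-through formula.) If $f\in D(H^2)$, then for almost all $k$ we have $a(k)f\in D(H)$ and
\[
(H+\omega(k))\,a(k)f=a(k)Hf-G^+(k)f .
\]
\end{lemma}

\begin{proof}
(a) By \eqref{rel}, $Wf\in\HH$. So $f$ lies in the maximal domain of $H_0$.

(b) The identity holds pointwise by \eqref{pointwise}. Since $f,Hf\in D(\Hf)$, we have $\partial_kf\in D(H_{\rm f}^{1/2})$ and $\partial_kHf\in\HH$ for almost all $k$. Now apply (a).
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Abd} A. Abdesselam, \emph{The ground state energy of the massless spin-boson model}, Ann. Henri Poincar\'e \textbf{12} (2011), 1321--1347.
\bibitem{BCFS} V. Bach, T. Chen, J. Fr\"ohlich, I. M. Sigal, \emph{Smooth Feshbach map and operator-theoretic renormalization group methods}, J. Funct. Anal. \textbf{203} (2003), 44--92.
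\bibitem{BFS} V. Bach, J. Fr\"ohlich, I. M. Sigal, \emph{Renormalization group analysis of spectral problems in quantum field theory}, Adv. Math. \textbf{137} (1998), 205--298.
\bibitem{BHL} G. Br\"aunlich, D. Hasler, M. Lange, \emph{On asymptotic expansions in spin boson models}, arXiv:1608.06270.
\bibitem{CK} F. Coester, H. K\"ummel, \emph{Short-range correlations in nuclear wave functions}, Nucl. Phys. \textbf{17} (1960), 477--485.
\bibitem{DK} N. Datta, T. Kennedy, \emph{Expansions for one quasiparticle states in spin 1/2 systems}, J. Stat. Phys. \textbf{108} (2002), 373--399.
\bibitem{Der} J. Derezi\'nski, \emph{Van Hove Hamiltonians -- exactly solvable models of the infrared and ultraviolet problem}, Ann. Henri Poincar\'e \textbf{4} (2003), 713--738.
\bibitem{FMS} J. Faupin, J. S. M{\o}ller, E. Skibsted, \emph{Second order perturbation theory for embedded eigenvalues}, arXiv:1006.5869.
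\bibitem{Ger} C. G\'erard, \emph{On the existence of ground states for massless Pauli-Fierz Hamiltonians}, Ann. Henri Poincar\'e \textbf{1} (2000), 443--459.
\bibitem{GH} M. Griesemer, D. Hasler, \emph{Analytic perturbation theory and renormalization analysis of matter coupled to quantized radiation}, Ann. Henri Poincar\'e \textbf{10} (2009), 577--621.
\bibitem{HH} D. Hasler, I. Herbst, \emph{Ground states in the spin boson model}, Ann. Henri Poincar\'e \textbf{12} (2011), 621--677.
\bibitem{HL18} D. Hasler, M. Lange, \emph{Renormalization analysis for degenerate ground states}, J. Funct. Anal. \textbf{275} (2018), 103--148.
\bibitem{HL} D. Hasler, M. Lange, \emph{Degenerate perturbation theory for models of quantum field theory with symmetries}, arXiv:2210.16799.
\bibitem{HL25} D. Hasler, M. Lange, \emph{Resonances for atoms in dipole approximation of non-relativistic QED}, arXiv:2507.03805.
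\bibitem{IIMS} K. Imura, S. Izumi, Y. Matsuzawa, I. Sasaki, \emph{Holomorphy of the ground state and energy for bosonic quadratic Hamiltonians}, arXiv:2608.27862.
\bibitem{Kat} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, Berlin, 1995.
\bibitem{KT} J. R. Kirkwood, L. E. Thomas, \emph{Expansions and phase transitions for the ground state of quantum Ising lattice systems}, Comm. Math. Phys. \textbf{88} (1983), 569--580.
\bibitem{Mos} J. Moser, \emph{Convergent series expansions for quasi-periodic motions}, Math. Ann. \textbf{169} (1967), 136--176.
\bibitem{Piz} A. Pizzo, \emph{One-particle (improper) states in Nelson's massless model}, Ann. Henri Poincar\'e \textbf{4} (2003), 439--486.
\end{thebibliography}

\end{document}
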